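\documentclass{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\nb}[1]{\langle #1\rangle}

\title{Cluster Expansions from Punctured Orbifolds via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the loop graph formula of Banaian, Kang, Kelley, Kantarc{\i} O\u{g}uz, and Y{\i}ld{\i}r{\i}m for generalized cluster algebras from punctured orbifolds. Up to a signed monomial in the coefficients, both sides of the formula equal the same $2\times2$ determinant. The proof also covers twice-punctured closed orbifolds, where the original theorem excludes doubly-notched arcs.
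\end{abstract}

\tableofcontents

\section{Introduction}

Among the cluster algebras of Fomin and Zelevinsky \cite{FZ1}, those coming from marked surfaces are especially concrete: cluster variables are indexed by tagged arcs, and mutations by flips \cite{FST,FT}. Chekhov and Shapiro extended this picture to orbifolds, where the flip of an arc around an orbifold point gives a three-term exchange relation \cite{CS}.

Musiker, Schiffler, and Williams expanded the cluster variables of a surface in terms of matchings of \emph{snake graphs} \cite{MSW}, and Wilson recast their formulas for notched arcs using \emph{loop graphs} \cite{W}. Unpunctured orbifolds were treated by Banaian and Kelley \cite{BK}. Recently, Banaian, Kang, Kelley, Kantarc{\i} O\u{g}uz, and Y{\i}ld{\i}r{\i}m allowed punctures and orbifold points at once \cite{BKKKY}. Our goal is a short proof of their main theorem, in the following form.

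\begin{theorem}\label{thm:main}
Let $T$ be a tagged triangulation of an orbifold $\Orb$. Let $\gamma$ be a tagged arc indexing a cluster variable $x_\gamma^T$ of the generalized cluster algebra with principal coefficients at $T$, and let $\G_{\gamma,T}$ be its loop graph with auxiliary tiles. Then
\[
x_\gamma^T=\frac{1}{\cross(\gamma,T)}\sum_M x(M)y(M),
\]
where $M$ runs over the good matchings of $\G_{\gamma,T}$.
\end{theorem}

This is \cite[Theorem 1.1]{BKKKY}, without the assumption made there that $\Orb$ is not a twice-punctured closed orbifold when $\gamma$ is doubly-notched. The original proof translates loop graphs into posets, imports the formulas of \cite{BK,MSW} and the skein relations of \cite{BKK}, and then treats doubly-notched pending arcs in seven subcases. For surfaces, Pilaud, Reading, and Schroll proved a poset formula with no exceptional surface, using opened surfaces and tropical lambda lengths \cite{PRS}. The authors of \cite{BKKKY} expect that method to remove their exception as well.

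Our proof uses no earlier expansion formula, skein relation, or lamination. We place a vector $v_a$ in a plane at every lift $a$ of a marked point. The monodromy $A$ around a puncture fixes $v_a$, so a second vector $v_a^{\bowtie}$ is defined by
\[
w-Aw=\det(v_a,w)\,v_a^{\bowtie}.
\]
Using $v_a$ at plain ends and $v_a^{\bowtie}$ at notched ends, each tagged arc gives a determinant. These determinants obey the exchange relations up to signed coefficient monomials. On the other side, the matchings of a snake graph are the terms obtained by applying Cramer's rule at each crossing. At a notch, all matchings together contribute $w$ and the bad ones contribute $Aw$, so the good ones contribute $w-Aw$. We never track the monomial factors, since both sides of the theorem turn out to be normalized in the same way.

Several of these ingredients are known. Describing a triangulation by cross-ratios, and changing the eigenline at a puncture, are due to Fock and Goncharov \cite{FG}. Lemma~\ref{lem:switch} is a version for vectors of a fact about lines found in Allegretti and Bridgeland \cite[Lemma 9.6]{AB}, and we encode tagged triangulations by signed ones as they do. Products of $2\times2$ matrices compute plain arcs in \cite{MW,BK} and loop posets in \cite{KY}. Our encoding of matchings is the correspondence with $T$-paths from \cite{MS}. What we add is the reading of good matchings as $w-Aw$, together with a direct treatment of principal coefficients and orbifold points.

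Section~\ref{sec:background} fixes conventions and Section~\ref{sec:graphs} describes the graphs. Section~\ref{sec:det} expresses cluster variables as determinants. Section~\ref{sec:verify} does the same for loop graphs and completes the proof, and Section~\ref{sec:conclusion} contains some final remarks.

\section{Background}\label{sec:background}

\subsection{Generalized Cluster Algebras}

Let $\F$ be the field of rational functions over $\mathbb R$ in the initial cluster variables and the initial coefficients. Let $\PP$ be the group of Laurent monomials in the initial coefficients, with $\oplus$ given by the minimum of exponents. Each index $k$ has a degree $d_k\in\{1,2\}$ and a polynomial $Z_k(s,t)$, equal to $s+t$ or to $s^2+\lambda st+t^2$ with $\lambda>0$. Mutation at $k$ of a seed $((b_{ij}),(x_i),(y_i))$ applies ordinary matrix mutation to $(b_{ij}d_j)$, keeps $x_j$ for $j\ne k$, and sets
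\begin{equation}\label{eq:mutation}
x_kx_k'=\frac{Z_k\big(y_k\prod_jx_j^{[b_{jk}]_+},\ \prod_jx_j^{[-b_{jk}]_+}\big)}{(1\oplus y_k)^{d_k}},\qquad
y_k'=\frac1{y_k},\qquad
y_j'=\frac{y_j\,y_k^{d_k[b_{kj}]_+}}{(1\oplus y_k)^{d_kb_{kj}}}\quad(j\ne k).
\end{equation}

For scalars or vectors, we write $f\doteq g$ if $f=\varepsilon g$ with $\varepsilon\in\pm\PP$. Call $f\in\F$ \emph{normalized} if it is a quotient of two polynomials with nonnegative coefficients, neither divisible by any initial coefficient. Two normalized elements with $f\doteq g$ are equal. The next lemma is the analogue of \cite[Proposition 5.2]{FZ4}.

\begin{lemma}\label{lem:normalized}
Every cluster variable is normalized.
\end{lemma}

\begin{proof}
Products and quotients of normalized elements are normalized. The monomials $y_k/(1\oplus y_k)$ and $1/(1\oplus y_k)$ have nonnegative exponents and are coprime. By induction, $x_kx_k'$ is therefore a positive combination of normalized elements times monomials with nonnegative exponents, two of which are coprime. Nothing cancels over a common denominator, so $x_kx_k'$ and $x_k'$ are normalized.
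\end{proof}

\subsection{Triangulated Orbifolds}

We use the setting of \cite{BKKKY}. An orbifold $\Orb$ is a compact connected oriented surface with a nonempty finite set of marked points, at least one on each boundary component, and finitely many interior orbifold points. Each orbifold point has an order $\bp\ge3$, and we put $\lambda_\bp=2\cos(\pi/\bp)$. Interior marked points are \emph{punctures}. Counting punctures and orbifold points together, we exclude spheres with fewer than four, monogons with fewer than two, and bigons and triangles with none.

Arcs have no self-crossings. An arc cutting out a monogon that contains just one orbifold point is \emph{pending}, and other arcs are \emph{standard}. An arc cutting out a monogon that contains just one puncture is an \emph{enclosing loop}. In an ideal triangulation, an enclosing loop $\ell$ bounds a self-folded triangle, whose \emph{radius} $r$ joins the base point of $\ell$ to the \emph{enclosed} puncture. By our exclusions, the outer side of a pending arc or enclosing loop is a triangle with three distinct sides.

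Tagged arcs and their flips are as in \cite{FST}, and $\gamma^0$ denotes the arc underlying $\gamma$. An ideal triangulation $D$ and a set $N$ of punctures determine a tagged triangulation $D^N$: replace each enclosing loop by its radius, notched at the enclosed puncture, and then reverse all tags at the points of $N$. We use two moves on pairs $(D,N)$.
\begin{itemize}
\item A \emph{flip} of an arc of $D$ other than a radius, with $N$ fixed, flips the corresponding tagged arc of $D^N$.
\item A \emph{switch} adds an enclosed puncture to $N$ or removes it. This preserves $D^N$, but exchanges the tagged arcs corresponding to $\ell$ and $r$.
\end{itemize}
Thus every tagged flip is a flip, preceded if necessary by a switch.

We work in the universal orbifold cover of the complement of the marked points. Let $V$ be its set of ideal vertices, which lie above the marked points, and let $\Gamma$ be the deck group. If $a\in V$ lies above a puncture, then $g_a\in\Gamma$ denotes one counterclockwise turn around $a$. An ideal triangulation lifts to a tiling by polygons, called \emph{faces}, whose dual graph is a tree. Every triangle, self-folded or not, lifts to triangles with three distinct vertices. The monogon inside a pending arc lifts to $\bp$-gons.

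\begin{lemma}\label{lem:monogon}
Let an arc not in $D$ be in minimal position with respect to $D$. Consider a piece of it inside the monogon of a pending arc or enclosing loop of $D$. Either the piece runs from the loop to the enclosed puncture without crossing the radius, or its lift joins interior points of two consecutive sides of the lifted monogon.
\end{lemma}

\begin{proof}
A piece ending at the puncture lifts into one triangle. Otherwise, parametrize the boundary of the lifted monogon by $\mathbb R$ or $\mathbb R/\bp\mathbb Z$, so that the vertices are the integers and a deck transformation acts by $t\mapsto t+1$. The lifted piece does not cross its translate, so its ends are at distance at most $1$. By minimality they do not lie on one closed side.
\end{proof}

\subsection{Orbifold-Type Generalized Cluster Algebras}

Index the arcs of $D^N$ by those of $D$. A standard arc has degree $1$, and a pending arc has degree $2$ with $\lambda=\lambda_\bp$. Let $\bar\tau$ be the enclosing loop of $\tau$ if $\tau$ is a radius, and $\tau$ otherwise. The entry $b_{\sigma\tau}$ counts the triangles with three distinct sides in which $\bar\tau$ follows $\bar\sigma$ clockwise, minus those in which it follows counterclockwise. The one fact we quote about these algebras is that a flip changes $(b_{\sigma\tau}d_\tau)$ by matrix mutation; see \cite{FST} for surfaces and \cite[\S4]{FeST} for orbifolds. The variable $x_\gamma^T$ is obtained by mutating along a sequence of flips from $T$ to a triangulation containing $\gamma$.

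A seed attached to $D^N$ gives \emph{weights} $X_\tau=x_\tau$ and $H_\tau=y_\tau$ on the arcs of $D$, except that in each self-folded triangle we put
\[
X_\ell=x_\ell x_r,\qquad H_r=y_r/y_\ell .
\]
Boundary segments have $X=1$. A switch changes the weights by
\begin{equation}\label{eq:switch}
X_r\mapsto X_\ell/X_r,\qquad H_r\mapsto 1/H_r,\qquad H_\ell\mapsto H_\ell H_r .
\end{equation}
In terms of weights, all flips obey one rule (compare \cite{FT}). Let $\kappa\in D$ not be a radius. In each triangle adjacent to $\kappa$ (there are two if $\kappa$ is standard and one if it is pending), call the side following $\kappa$ counterclockwise \emph{positive} and the remaining side \emph{negative}. Let $X_+$ and $X_-$ be the products of the weights of the positive and negative sides. Put $H=H_\kappa$ and $E=1\oplus H$.

\begin{lemma}\label{lem:rule}
If $\kappa$ flips to $\kappa'$, then $X_\kappa X_{\kappa'}=Z_\kappa(HX_+,X_-)/E^{d_\kappa}$ and $H_{\kappa'}=1/H$. For $\tau\neq\kappa$, the weight $X_\tau$ is unchanged, and $H_\tau$ is multiplied by $E^{d_\kappa}$ for each occurrence of $\tau$ as a positive side and by $(H/E)^{d_\kappa}$ for each occurrence as a negative side.
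\end{lemma}

\begin{proof}
A positive and a negative side lie in a common triangle either before or after the flip. So if neither $\kappa$ nor $\kappa'$ is an enclosing loop, no arc is both positive and negative, and the rule is \eqref{eq:mutation}. Here a side that is an enclosing loop $\ell$ contributes $x_\ell x_r=X_\ell$, while $y_\ell$ and $y_r$ change by the same factor.

If $\kappa$ is an enclosing loop, its radius $r$ is both positive and negative, and $b_{r\kappa}=0$. The stated exchange relation is that of \eqref{eq:mutation} multiplied by $x_r$. After the flip $r$ is no longer a radius, and its weight is $y_r=H_r\cdot E\cdot(H/E)$. The other arcs behave as before. Finally, if $\kappa'$ is an enclosing loop, apply this case to the inverse flip; both mutation and the stated rule are involutions.
\end{proof}

A \emph{chord} is a pair of distinct vertices of one face. Sides of faces inherit their weights from $D$, and the other chords are \emph{auxiliary}. In a $\bp$-gon $a_0,\dots,a_{\bp-1}$ above a pending arc $\rho$, we put
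\[
X_{a_ia_j}=U_{j-i-1}X_\rho\quad(i<j),\qquad\text{where}\quad U_{k-1}=\frac{\sin(k\pi/\bp)}{\sin(\pi/\bp)} .
\]
These are the lengths in a regular Euclidean polygon of side $X_\rho$, so they satisfy Ptolemy's relation. Note that $U_{k-1}+U_{k+1}=\lambda_\bp U_k$. Auxiliary chords have $H=1$.

\section{Combinatorial Expansion Formulas}\label{sec:graphs}
\setcounter{subsection}{-1}

\subsection{Setting}

Reversing all tags at a puncture does not affect exchange matrices. As in \cite[\S3.0]{BKKKY}, we apply such reversals to $T$ and $\gamma$ so that $T=(T^\circ)^\varnothing$ for an ideal triangulation $T^\circ$. In this section $X$ and $H$ are the weights of the initial seed; they already incorporate the specialization called $\Phi$ in \cite{BKKKY}.

A \emph{completion} is obtained from the lift of $T^\circ$ by triangulating every $\bp$-gon with auxiliary chords. It need not be $\Gamma$-invariant. If a chord $RL$ is the diagonal of a quadrilateral $a,R,b,L$ of the completion, listed counterclockwise, we set
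\[
\hat y_{RL}=H_{RL}\,\frac{X_{aL}X_{Rb}}{X_{aR}X_{bL}} .
\]

\subsection{Snake Graphs}

A \emph{strip} is a sequence $\Delta_0,\dots,\Delta_d$ of distinct triangles of a completion, with $d\ge1$, in which $\Delta_{j-1}$ and $\Delta_j$ share a side $\tau_j$. Its \emph{start} is the vertex of $\Delta_0$ opposite $\tau_1$, and its \emph{end} is the vertex of $\Delta_d$ opposite $\tau_d$. Let $R_j$ and $L_j$ be the right and left endpoints of $\tau_j$ as one walks along the strip.

The \emph{snake graph} of the strip has $d+2$ disjoint layers of vertices: the start, a copy of $\{R_j,L_j\}$ for each $j$, and the end. Two vertices in consecutive layers are joined when they are distinct points of $V$. The edges between layers $j$ and $j+1$ are thus sides of $\Delta_j$, and they carry the weights $X$ of those sides. The $j$th \emph{tile} is the $4$-cycle through layer $j$ that traces the boundary of $\Delta_{j-1}\cup\Delta_j$. Consecutive tiles share the third side of $\Delta_j$, so this is the usual snake graph. A tile is auxiliary when $\tau_j$ is.

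A perfect matching $M$ has exactly one edge between any two consecutive layers. It matches one endpoint $e_j$ of $\tau_j$ backwards and the other endpoint $o_j$ forwards. We say that $\tau_j$ is \emph{entered} at $e_j$ and \emph{exited} at $o_j$. Its \emph{state} is $s_j=0$ if $e_j=R_j$, and $s_j=1$ if $e_j=L_j$. A sequence $s\in\{0,1\}^d$ comes from a matching exactly when $o_j\ne e_{j+1}$ for $1\le j<d$, that is, when
\begin{equation}\label{eq:admissible}
s_j\ge s_{j+1}\ \text{ whenever } L_j=L_{j+1},\qquad s_j\le s_{j+1}\ \text{ whenever } R_j=R_{j+1}.
\end{equation}
We call such sequences \emph{admissible}. The zero sequence gives the \emph{minimal matching} $M_-$, which consists of boundary edges and contains the south edge of the positively oriented first tile. Let $x(M)$ be the product of the edge weights of $M$. Let $y(M)$ be the product of the $H_{\tau_j}$ over the tiles enclosed by the symmetric difference $M\ominus M_-$. For the sequence $s$ of $M$, put $\omega(s)=x(M)y(M)/\prod_jX_{\tau_j}$.

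\begin{lemma}\label{lem:states}
For admissible $s$, we have $y(M)=\prod_jH_{\tau_j}^{s_j}$ and $\omega(s)=\omega(0)\prod_j\hat y_{\tau_j}^{\,s_j}$.
\end{lemma}

\begin{proof}
The admissible sequences are the order ideals of a fence poset, so each is reached from $0$ through admissible sequences by raising one state at a time. When $s_j$ is raised, $o_{j-1}$ and $e_{j+1}$ must be the two vertices $a,b$ of $\Delta_{j-1}\cup\Delta_j$ off $\tau_j$; here $o_0$ is the start and $e_{d+1}$ is the end. So the edges $aR_j$, $L_jb$ of tile $j$ are replaced by $aL_j$, $R_jb$. This adds tile $j$ to the enclosed region and multiplies $\omega$ by $\hat y_{\tau_j}$.
\end{proof}

\subsection{Loop Graphs}

A loop graph is a snake graph in which some pairs of edges are glued. In each pair, a deck transformation carries one edge to the other.

\begin{definition}\label{def:loop}
If $\gamma\in T$, then $\G_{\gamma,T}$ is a single edge of weight $x_\gamma$. Otherwise, lift $\gamma^0$ to a curve from $a$ to $b$.
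\begin{enumerate}
\item[(I)] Suppose $\gamma^0\notin T^\circ$. Take the strip $\Delta_0,\dots,\Delta_d$ from $a$ to $b$. If $\gamma$ is notched at $a$, add a \emph{hook} as follows. Choose $g=g_a^{\pm1}$, and number the neighbours $w_i$ of $a$ in the direction of $g$ so that
\[
\Delta_0=aw_mw_{m+1},\qquad gw_0=w_m,\qquad gw_1=w_{m+1}.
\]
This is possible because $\Delta_0$ is a face, by Lemma~\ref{lem:monogon}. Prepend the triangles $aw_iw_{i+1}$ for $0\le i<m$, so that the strip starts at $w_0$. Glue the side $aw_0$ of the first triangle to the side $aw_m$ of $\Delta_0$. If $\gamma$ is notched at $b$, do the same to the reversed strip.

\item[(II)] Suppose $\gamma^0\in T^\circ$ and $\gamma$ is notched only at $a$. Take the strip of triangles around $a$ from $b$ to $g_ab$. Glue the side $ab$ of its first triangle to the side $a(g_ab)$ of its last.

\item[(III)] Suppose $\gamma^0\in T^\circ$ and $\gamma$ is doubly-notched. Orient $\gamma$ so that $a$ does not lie above an enclosed puncture. Let $abu$ and $azb$ be the triangles adjacent to $ab$, with vertices listed counterclockwise. For $c\in V$ write $c'=g_a^{-1}c$ and $c''=g_b^{-1}c$, so $a'=a$ and $b''=b$. If $\gamma$ is pending, we triangulate the translates of its $\bp$-gon so that $ab'u'$, $a''bu''$, and $a''z''b$ also belong to the completion.

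The strip starts at $b'$ and turns counterclockwise around $a$, crossing $m\ge1$ chords $au',\dots,az$. It then crosses $ab$, turns clockwise around $b$ crossing $n\ge1$ chords $bu,\dots,ba''$, and ends at $u''$. Glue
\begin{itemize}
\item the side $b'u'$ of $ab'u'$ to the side $bu''$ of $a''bu''$;
\item the side $ab'$ of $ab'u'$ to the side $ab$ of $abu$;
\item the side $ab$ of $azb$ to the side $a''b$ of $a''z''b$.
\end{itemize}
\end{enumerate}
A perfect matching of the snake graph, or its state sequence, is \emph{good} if it contains at least one edge of every glued pair. Discarding one edge of each pair gives a \emph{good matching} $M$ of $\G_{\gamma,T}$. The weight $x(M)$ omits the discarded edges, and $y(M)$ is computed before discarding. Let $\cross(\gamma,T)$ be the product of the $X_{\tau_j}$ over all tiles, divided by $X_{\gamma^0}$ in case (III). We write $\chi(\G_{\gamma,T})$ for the right-hand side of Theorem~\ref{thm:main}.
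\end{definition}

\begin{remark}
These are the graphs of \cite[\S\S3.2, 7.1]{BKKKY}, written in the cover. By Lemma~\ref{lem:monogon}, the curves above only cut off corners of $\bp$-gons. Completing each such corner to a triangle with sides $\rho,\rho,U_1\rho$ gives the tiles used there. Two corners of one $\bp$-gon are cut only for a pending arc in case (III), which is where their completion needs an auxiliary tile. Our proof allows any completion. The three pairs in case (III) are those marked in the example of \cite[\S3.2]{BKKKY}. We phrase goodness as in \cite[\S3.2]{W}, in a form that still makes sense when two glued edges share a vertex.
\end{remark}

\begin{example}
In a once-punctured bigon with $T^\circ=\{\ell,r\}$, let $\gamma$ be the tagged flip of $r$. It is notched at the puncture, and its hooked strip has two tiles, labelled $r$ and $\ell$. The good sequences are $00$ and $11$, so $\chi(\G_{\gamma,T})=X_\ell(1+H_rH_\ell)/(X_rX_\ell)=(1+y_r)/x_r$.
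\end{example}

\begin{lemma}\label{lem:good}
The good sequences are as follows.
\begin{enumerate}
\item[(I)] An admissible sequence fails to be good at a hook exactly when it has the following \emph{bad pattern}: each $aw_i$ with $1\le i\le m$ is exited at $a$, and $w_mw_{m+1}$ is exited at $w_m$.
\item[(II)] Every admissible sequence is good.
\item[(III)] The good sequences are $0$ and the admissible sequences with last state $1$, except for
\[
s^{(1)}=0^{m+1}1^{n}\qquad\text{and}\qquad s^{(2)}=1^m0^{n}1 .
\]
\end{enumerate}
In all cases the zero sequence is good.
\end{lemma}

\begin{proof}
In (I) and (II), if the first glued edge is unused, then the first chord at $a$ is exited at $a$. By admissibility, so are all the following chords at $a$. In (II) this forces the second glued edge. In (I) the second glued edge is then unused exactly when $w_mw_{m+1}$ is exited at $w_m$. In that event $aw_m$ and $w_mw_{m+1}$ have different states, so the sequence is not $0$.

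In (III), the sequence of all ones contains $bu''$, $ab'$, and $a''b$, so it is good. By \eqref{eq:admissible}, the other admissible sequences are $1^i0^{m+n+1-i-j}1^j$ with $0\le i\le m$ and $0\le j\le n$. The three pairs impose, in order, the conditions
\[
i=0\text{ or }j\ge1;\qquad i\ge1\text{ or }j<n;\qquad i<m\text{ or }j\ge2 .
\]
For $j=0$ they leave only $i=0$. For $j\ge1$ they exclude just $(i,j)=(0,n)$ and $(m,1)$.
\end{proof}

\begin{lemma}\label{lem:chinormalized}
The Laurent polynomial $\chi(\G_{\gamma,T})$ is normalized.
\end{lemma}

\begin{proof}
Its coefficients are positive, and $y(M_-)=1$. It remains to see that no $y(M)$ has a negative exponent. These could only come from a weight $H_r=y_r/y_\ell$. So we must show that a good sequence has at least as many $\ell$-tiles as $r$-tiles in state $1$. Let $q$ be the base point of $\ell$.

Suppose first that $\gamma^0\ne r$. By Lemma~\ref{lem:monogon}, a crossing of $\gamma^0$ with $r$ is the middle of three consecutive chords $\ell,r,\ell$ sharing a vertex. The same holds for a crossing made while turning around a vertex above $q$, since that turn does not begin or end inside the self-folded triangle. By \eqref{eq:admissible} the three states are monotone, so if the $r$-tile has state $1$, then so does an adjacent $\ell$-tile. Any other $r$-tile is a hook with $m=1$ at the enclosed puncture. There, admissibility and goodness force its state to equal that of the adjacent $\ell$-tile. No $\ell$-tile is adjacent to two $r$-tiles, which proves the claim.

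Now suppose $\gamma^0=r$. In case (II) there are no $r$-tiles. In case (III) we have $n=1$ and $m\ge2$, the $r$-tiles are $ab$ and $ba''$, and $au'$ and $az$ are $\ell$-tiles. A good sequence other than $0$ is either all ones, or has state $1$ on $au'$ and state $0$ on $ab$. The claim holds in both cases.
\end{proof}

\section{Cluster Variables as Determinants}\label{sec:det}

\subsection{Realizations}

Write $[v,w]$ for the determinant of $v,w\in\F^2$. Given a family of vectors $(v_a)_{a\in V}$, we abbreviate $[v_a,v_b]$ to $[a,b]$. For a chord $ab$ of a weighted ideal triangulation, we put $\nb{a,b}=[a,b]/X_{ab}$. \emph{Rescaling} the family means multiplying each vector by its own element of $\pm\PP$.

A face with vertices $a_0,a_1,\dots$ in counterclockwise order is \emph{regular} if, after rescaling, all $\nb{a_i,a_j}$ with $i<j$ have one value $\delta\doteq1$. The choice of $a_0$ is immaterial, since we may negate $v_{a_0}$ and list it last. A triangle is regular as soon as $\nb{a_i,a_j}\doteq1$ on its three sides: multiply each vector by the value on the opposite side. If $L$ follows $R$ counterclockwise in a regular face, then
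\[
\theta(R,L)=\nb{c,L}/\nb{c,R}\in\pm\PP
\]
is the same for all other vertices $c$ of that face.

\begin{definition}
A family \emph{realizes} a weighted ideal triangulation if all faces are regular and $H_{RL}=-\theta(R,L)\,\theta(L,R)$ for every side $RL$ shared by two faces.
\end{definition}

This property is unaffected by rescaling. It implies that for every quadrilateral $a,R,b,L$ of a completion,
\begin{equation}\label{eq:crossratio}
\frac{[a,L][R,b]}{[a,R][b,L]}=\hat y_{RL}.
\end{equation}
Indeed, this is the condition on $H_{RL}$ if $RL$ is a side of a face, and it follows from regularity if $RL$ is auxiliary.

\begin{lemma}\label{lem:exist}
The initial weights on $T^\circ$ have a realization. It is unique up to rescaling and a linear map of determinant $\doteq1$.
\end{lemma}

\begin{proof}
Let $L$ follow $R$ in a face. Suppose we are given $v_R,v_L$ with $\nb{R,L}\doteq1$, and a value $\theta\in\pm\PP$ for $\theta(R,L)$. If the face is to be regular, then up to rescaling, Cramer's rule forces
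\[
v_c=(X_{cR}\,v_L-\theta X_{cL}\,v_R)/X_{RL}
\]
at each other vertex $c$. Conversely, these vectors give the value $\theta$ and make the face regular: after replacing $v_R$ by $\theta v_R$, Ptolemy's relation gives $\nb{a_i,a_j}=\nb{a_0,a_1}$ for all $i<j$, where $a_0=R$ and $a_1=L$.

Once one face has its vectors, the condition on $H$ prescribes $\theta$ for each neighbouring face. The dual graph is a tree, so the family extends to all of $V$, uniquely up to rescaling. Finally, given two realizations, rescale one vector so that they have the same $\theta(R,L)$ on one side of one face. Then apply the linear map matching their vectors at $R$ and $L$.
\end{proof}

Fix such a realization $v$. For $g\in\Gamma$, the family $(v_{ga})_{a\in V}$ is another one. Hence there is a matrix $A_g$ with $\det A_g\doteq1$ and $A_gv_a\doteq v_{ga}$ for all $a$. It is unique up to a factor in $\pm\PP$, because it is prescribed on three distinct lines. For $a$ above a puncture, let $A_a$ be the choice of $A_{g_a}$ that fixes $v_a$. As $1-A_a$ kills $v_a$, there is a unique vector $v_a^{\bowtie}$ with
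\begin{equation}\label{eq:notch}
w-A_aw=[v_a,w]\,v_a^{\bowtie}\qquad\text{for all }w\in\F^2.
\end{equation}
From $A_{ga}=A_gA_aA_g^{-1}$ we get $A_gv_a^{\bowtie}\doteq v_{ga}^{\bowtie}$. In particular $A_av_a^{\bowtie}\doteq v_a^{\bowtie}$, so
\begin{equation}\label{eq:notchpm}
w-A_a^{\pm1}w\doteq[v_a,w]\,v_a^{\bowtie}.
\end{equation}
We also have, directly from \eqref{eq:notch} and $A_av_a=v_a$,
\begin{equation}\label{eq:three}
[w,A_aw]=[v_a,w][v_a^{\bowtie},w],\qquad [v_a,A_aw]=\det(A_a)[v_a,w],\qquad [v_a^{\bowtie},A_aw]=[v_a^{\bowtie},w].
\end{equation}
For a set $N$ of punctures, let $v^N$ be the family obtained by using $v_a^{\bowtie}$ in place of $v_a$ above $N$.

\subsection{Flips and Switches}

\begin{lemma}\label{lem:flip}
A family realizing the weights before a flip also realizes them after it.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:rule}. The faces adjacent to lifts of $\kappa$ group into non-overlapping polygons, each of which is re-tiled by the flip. In each polygon we must check that the new faces are regular and the new sides have $H$-weight $1/H$. We must also check that $\theta$ is multiplied by $E^{d_\kappa}$ on each positive boundary side and by $(H/E)^{d_\kappa}$ on each negative one. These statements are invariant under rescaling.

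\emph{Standard arcs.} The polygon is a quadrilateral $a,R,b,L$ with diagonal $RL$ and positive sides $La$, $Rb$. Rescale so that $\nb{a,R}=\nb{a,L}=\nb{R,L}=\nb{b,L}=\delta$. Then $\nb{R,b}=H\delta$. The identity
\[
[a,b][R,L]=[a,R][b,L]+[a,L][R,b]=\delta^2(X_-+HX_+)
\]
gives $\nb{a,b}=E\delta$, so the new triangles are regular. Now $\theta(L,a)$ changes from $-1$ to $-E$, and $\theta(a,R)$ changes from $1$ to $H/E$. The other two sides follow by rotating the labels through a half-turn. The new diagonal has $-\theta(a,b)\theta(b,a)=1/H$.

\emph{Pending arcs.} The polygon has vertices $a_0,b_0,\dots,a_{\bp-1},b_{\bp-1}$ in counterclockwise order. The flip replaces the $\bp$-gon on the $a_i$ by the $\bp$-gon on the $b_i$, and the sides $a_ib_i$ are positive. Rescale, and extend the indices by $v_{a_{i+\bp}}=-v_{a_i}$, so that $[a_i,a_j]=\delta X_\kappa U_{j-i-1}$ for all integers $i,j$. Then $\theta(a_i,a_{i+1})=1$, so we may rescale $v_{b_i}$ to get $\nb{a_i,b_i}=H\delta$ and $\nb{b_i,a_{i+1}}=\delta$. This means
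\[
v_{b_i}=(X_-v_{a_i}+HX_+v_{a_{i+1}})/X_\kappa .
\]
The recurrence for $U_k$ now gives
\[
[b_i,b_j]=\delta\,U_{j-i-1}\,(X_-^2+\lambda_\bp HX_+X_-+H^2X_+^2)/X_\kappa=\delta E^2X_{\kappa'}U_{j-i-1}.
\]
So all new faces are regular. The value $\theta(a_i,b_i)$ changes from $1$ to $E^2$, and $\theta(b_i,a_{i+1})$ changes from $1/H$ to $H/E^2$. On the new sides, $\theta(b_{i-1},b_i)=1$ and $\theta(b_i,b_{i-1})=-1/H$.
\end{proof}

\begin{lemma}\label{lem:switch}
If $v^N$ realizes the weights on $(D,N)$, and $(D,N')$ is obtained by a switch, then $v^{N'}$ realizes the weights on $(D,N')$.
\end{lemma}

\begin{proof}
Let $a$ lie above the switched puncture. The faces at $a$ are the triangles $aw_iw_{i+1}$, where $w_i=g_a^iw_0$. Rescale so that the vector at $w_i$ is $A_a^i$ times the vector at $w_0$. The switch replaces the vector $u$ at $a$ by $u'$, where $\{u,u'\}=\{v_a,v_a^{\bowtie}\}$. By \eqref{eq:three},
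\[
[u,w_i][u',w_i]=[w_i,w_{i+1}]\doteq X_\ell .
\]
Hence $[u',w_i]\doteq X_\ell/X_r$, and the triangles remain regular.

Again by \eqref{eq:three}, we have $[u,w_{i+1}]=\mu[u,w_i]$ and $[u',w_{i+1}]=\mu'[u',w_i]$ with $\mu\mu'=\det A_a$. Before the switch, $\theta(w_i,w_{i+1})=\mu$ and
\[
H_r=-\theta(a,w_i)\theta(w_i,a)=\frac{[w_i,w_{i+1}]}{[w_{i-1},w_i]}\cdot\frac{[u,w_{i-1}]}{[u,w_{i+1}]}=\frac{\mu'}{\mu}.
\]
Replacing $u$ by $u'$ exchanges $\mu$ and $\mu'$. This inverts $H_r$ and multiplies $\theta(w_i,w_{i+1})$ by $H_r$, as \eqref{eq:switch} requires. Nothing else changes.
\end{proof}

For a lift of $\gamma^0$ from $a$ to $b$, let $\Lambda(\gamma)$ be the determinant of the vectors at its two ends, using $v$ at a plain end and $v^{\bowtie}$ at a notched end.

\begin{prop}\label{prop:cluster}
We have $x_\gamma^T\doteq\Lambda(\gamma)$.
\end{prop}

\begin{proof}
A sequence of flips and switches leads from $(T^\circ,\varnothing)$ to a pair $(D,N)$ with $\gamma\in D^N$. After one more switch if necessary, $\gamma$ corresponds to an arc of $D$ that is not an enclosing loop. This arc is $\gamma^0$, its weight is $x_\gamma^T$, and $\gamma$ is notched exactly at its endpoints in $N$. By Lemmas~\ref{lem:flip} and \ref{lem:switch}, the family $v^N$ realizes the weights on $(D,N)$. Regularity gives $[v_a^N,v_b^N]\doteq x_\gamma^T$.
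\end{proof}

\section{Verification of Formulas}\label{sec:verify}

We now show that $\chi(\G_{\gamma,T})\doteq\Lambda(\gamma)$ for $\gamma\notin T$. The weights are again the initial ones, and in formulas a vertex $c$ stands for the vector $v_c$.

Consider a strip with start $o_0$ and end $e_{d+1}$. A state on $\tau_j$ determines the projection of $\F^2$ onto the line of $o_j$ along the line of $e_j$,
\[
\pi_j(w)=\frac{[w,e_j]}{[o_j,e_j]}\,o_j .
\]
The projections for the two states add up to the identity. For any $s\in\{0,1\}^d$, put
\[
t(s)=[\pi_d\cdots\pi_1o_0,\ e_{d+1}]=\frac{\prod_{j=0}^d[o_j,e_{j+1}]}{\prod_{j=1}^d[o_j,e_j]} .
\]
This vanishes unless $s$ is admissible, and regularity gives $t(0)\doteq\omega(0)$. Raising $s_j$ as in the proof of Lemma~\ref{lem:states} multiplies $t$ by the left-hand side of \eqref{eq:crossratio}, which is $\hat y_{\tau_j}$. Hence $t(s)/\omega(s)$ is one fixed element of $\pm\PP$ for all admissible $s$, and
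\begin{equation}\label{eq:chi}
\chi(\G_{\gamma,T})\doteq\frac{X^*}{\prod X_e}\sum_{s\text{ good}}t(s).
\end{equation}
Here the product runs over one edge $e$ from each glued pair, and $X^*$ is $X_{\gamma^0}$ in case (III) and $1$ otherwise. This remains true after any rescaling. Moreover, the projections depend only on lines, so each may be computed with any vectors spanning those lines.

\subsection{Plain Arcs}

If $\gamma$ is plain, nothing is glued. Summing over all states replaces every $\pi_j$ by the identity, so $\chi(\G_{\gamma,T})\doteq[a,b]=\Lambda(\gamma)$.

\subsection{Singly-Notched Arcs}

Consider a hook in case (I). Let $A=A_a^{\pm1}$ be the matrix corresponding to $g$, and let $\pi_1,\dots,\pi_m$ be the projections at $aw_1,\dots,aw_m$.

\begin{lemma}\label{lem:hook}
Fix a state on $w_mw_{m+1}$, with projection $\pi$. Summing over the states on $aw_1,\dots,aw_m$ that do not complete the bad pattern, we have
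\[
\sum\pi\pi_m\cdots\pi_1w_0=\pi(w_0-Aw_0).
\]
\end{lemma}

\begin{proof}
The unrestricted sum is $\pi w_0$. The lines of $w_m$ and $w_{m+1}$ are spanned by $Aw_0$ and $Aw_1$. If $w_mw_{m+1}$ is exited at $w_{m+1}$, then no term is omitted and $\pi Aw_0=0$. Otherwise $\pi Aw_0=Aw_0$, and one term is omitted. In that term $\pi_2,\dots,\pi_m$ fix $a=Aa$, so it equals
\[
\frac{[w_0,w_1]}{[a,w_1]}\cdot\frac{[Aa,Aw_1]}{[Aw_0,Aw_1]}\,Aw_0=Aw_0 .\qedhere
\]
\end{proof}

By \eqref{eq:notchpm}, we have $w_0-Aw_0\doteq X_{aw_0}v_a^{\bowtie}$, and $X_{aw_0}$ is the weight of the glued edge. So in \eqref{eq:chi}, summing over the hook amounts to deleting it and starting from $v_a^{\bowtie}$. If $\gamma$ is notched only at $a$, summing over the remaining states gives $\chi(\G_{\gamma,T})\doteq[v_a^{\bowtie},v_b]$.

In case (II) every admissible sequence is good, so \eqref{eq:three} gives
\[
\chi(\G_{\gamma,T})\doteq[v_b,A_av_b]/X_{ab}\doteq[v_a^{\bowtie},v_b].
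\]

\subsection{Doubly-Notched Arcs}

Every projection above satisfies $[\pi w,w']=[w,(1-\pi)w']$, and $1-\pi$ is the corresponding projection for the reversed strip. Lemma~\ref{lem:hook} therefore applies equally to a hook at $b$. In case (I), fix the states on the chords crossed by $\gamma^0$, sum over both hooks, and then sum over those states. This gives $\chi(\G_{\gamma,T})\doteq[v_a^{\bowtie},v_b^{\bowtie}]$.

In case (III), let $c'$ and $c''$ stand for the vectors $A_a^{-1}v_c$ and $A_b^{-1}v_c$. Since $a'=a$ and $b''=b$, we may put
\[
C=\frac{[b,u]}{[b,a]}=\frac{[b,u'']}{[b,a'']}.
\]
State $1$ on the last chord is the projection onto $b$ along $a''$. The sum of $t(s)$ over all sequences with last state $1$ is thus $C[b',a'']$. By Lemma~\ref{lem:good}, we must add $t(0)$ and subtract $t(s^{(1)})$ and $t(s^{(2)})$. A product of projections with a common image equals the one applied first, and a product with a common kernel equals the one applied last. Hence
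\begin{align*}
t(0)&=\frac{[b',u']}{[a,u']}\cdot\frac{[a,b]}{[a'',b]}\cdot[a'',u'']=[b,u]=C[b,a],\\
t(s^{(1)})&=\frac{[b',u']}{[a,u']}\cdot\frac{[a,u]}{[b,u]}\cdot[b,u'']=[b,u'']=C[b,a''],\\
t(s^{(2)})&=\frac{[b',a]}{[z,a]}\cdot\frac{[z,b]}{[z'',b]}\cdot\frac{[z'',a'']}{[b,a'']}\cdot[b,u'']=C[b',a].
\end{align*}
The four terms combine into one determinant, and \eqref{eq:notchpm} gives
\[
\sum_{s\text{ good}}t(s)=C\,[\,b-b',\ a-a''\,]\doteq X_{bu}X_{ab}\,[v_a^{\bowtie},v_b^{\bowtie}].
\]
The glued pairs have weights $X_{bu},X_{ab},X_{ab}$, and $X^*=X_{ab}$. So \eqref{eq:chi} again yields $\chi(\G_{\gamma,T})\doteq[v_a^{\bowtie},v_b^{\bowtie}]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\gamma\in T$ holds by definition. Otherwise, Proposition~\ref{prop:cluster} and this section give $x_\gamma^T\doteq\Lambda(\gamma)\doteq\chi(\G_{\gamma,T})$. Both ends of this chain are normalized, by Lemmas~\ref{lem:normalized} and \ref{lem:chinormalized}, so they are equal.
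\end{proof}

\section{Concluding Discussion}\label{sec:conclusion}

The proof works for every completion allowed in Definition~\ref{def:loop} and for either direction of each hook. For tagged arcs indexing cluster variables, it therefore shows that the expansion is independent of these choices (compare \cite[\S7.1]{BKKKY}). It also shows that $x_\gamma^T$ does not depend on the sequence of flips used to reach $\gamma$.

The state sequences are the orientation vectors of $T$-walks. Read as order ideals, they turn Lemma~\ref{lem:states} into a poset formula of the kind found in \cite{PRS,KY,BKKKY}. The second theorem of \cite{BKKKY} compares such formulas with one another, also for self-crossing and closed curves. We have not used that theorem, and we do not reprove it here.

\begin{thebibliography}{99}
\bibitem{AB} D.~G.~L. Allegretti and T.~Bridgeland, \emph{The monodromy of meromorphic projective structures}, arXiv:1802.02505.
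\bibitem{BKK} E.~Banaian, W.~Kang, and E.~Kelley, \emph{Skein relations for punctured surfaces}, arXiv:2409.04957.
\bibitem{BKKKY} E.~Banaian, W.~Kang, E.~Kelley, E.~Kantarc{\i} O\u{g}uz, and E.~Y{\i}ld{\i}r{\i}m, \emph{Cluster expansions from punctured orbifolds}, arXiv:2605.04982.
\bibitem{BK} E.~Banaian and E.~Kelley, \emph{Snake graphs from triangulated orbifolds}, SIGMA 16 (2020); arXiv:2003.13872.
\bibitem{CS} L.~Chekhov and M.~Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014).
\bibitem{FeST} A.~Felikson, M.~Shapiro, and P.~Tumarkin, \emph{Cluster algebras and triangulated orbifolds}, Adv. Math. 231 (2012); arXiv:1111.3449.
\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).
\bibitem{FST} S.~Fomin, M.~Shapiro, and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).
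\bibitem{FT} S.~Fomin and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).
\bibitem{FZ1} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).
\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).
\bibitem{KY} E.~Kantarc{\i} O\u{g}uz and E.~Y{\i}ld{\i}r{\i}m, \emph{Cluster expansions: $T$-walks, labeled posets and matrix calculations}, arXiv:2211.08011.
\bibitem{MS} G.~Musiker and R.~Schiffler, \emph{Cluster expansion formulas and perfect matchings}, J. Algebraic Combin. 32 (2010).
\bibitem{MSW} G.~Musiker, R.~Schiffler, and L.~Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011).
\bibitem{MW} G.~Musiker and L.~Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, arXiv:1108.3382.
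\bibitem{PRS} V.~Pilaud, N.~Reading, and S.~Schroll, \emph{Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.
\bibitem{W} J.~Wilson, \emph{Surface cluster algebra expansion formulae via loop graphs}, arXiv:2006.13218.
\end{thebibliography}

\end{document}
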